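\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Criterion}[Theorem]{Criterion}

\begin{document}

\title[A short proof of divergence]
{A short proof of divergence of spectral decompositions for Hill
operators with two exponential terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Ly=-y''+v(x)y$, $0\le x\le\pi$, be the Hill operator with potential
$$
v(x)=ae^{-2iRx}+be^{2iSx},\quad a,b\neq0,\ \ R,S\in\mathbb N,\ \ R\neq S.
$$
Djakov and Mityagin proved that its root functions contain no basis of
$L^2([0,\pi])$ under periodic boundary conditions, and under antiperiodic
ones if $R,S$ are odd or $R=1$, $S\ge3$. We give a short self-contained
proof, in which one elementary bound for sums over walks serves all these
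cases. A separate argument completes the antiperiodic case: there a basis
exists exactly when $R$ and $S$ are both even.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Hill operator
$$
Ly=-y''+v(x)y,\quad 0\le x\le\pi,
$$
with one of the boundary conditions
$$
Per^\pm:\quad y(\pi)=\pm y(0),\quad y'(\pi)=\pm y'(0).
$$
For real $v$ it has an orthonormal basis of eigenfunctions. For complex $v$
its root functions (eigenfunctions and associated functions) may contain no
basis at all, as examples of Makin \cite{Ma} and of Djakov and Mityagin
\cite{DM06} show. General criteria are given in \cite{DM12,GT}, and
trigonometric polynomials of low degree are studied in \cite{DM11}. By a
\emph{basis} we mean a Schauder basis of $L^2([0,\pi],dx/\pi)$.

We deal with the potentials
\begin{equation}\label{pot}
v(x)=ae^{-2iRx}+be^{2iSx},\quad a,b\neq0,\ \ R,S\in\mathbb N,\ \ R\neq S.
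\end{equation}
The main result of \cite{DM13} says that \emph{there is no basis of root
functions for $Per^+$, and none for $Per^-$ if $R,S$ are odd or $R=1$,
$S\ge3$.} Our aim is a simpler proof of it. We begin with the standard
tools, which we take from \cite{DM06,DM07,DM11} and prove here in the form
needed.

Put $A=|a|+|b|$, write $R=dr$, $S=ds$ with $r,s$ coprime, and let
$\ell=r+s\ge3$. All constants, including those implied by $O$ and $\asymp$,
depend only on $a,b,R,S$. The integer $n$ is always large; it is even for
$Per^+$ and odd for $Per^-$.

The boundary of the disc $U_n=\{\lambda:|\lambda-n^2|<2A\}$ is at distance
$2A$ from the spectrum of the free operator. So it lies in the resolvent set
for every potential bounded by $A$. The rank of the Riesz projection of $U_n$
is therefore constant along the family $tv$, $0\le t\le1$, and $L$ has exactly
two eigenvalues in $U_n$, counted with algebraic multiplicity.

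The functions $e_k=e^{i(2k-n)x}$, $k\in\mathbb Z$, form an orthonormal basis.
A function $f=\sum c_ke_k\in L^2$ belongs to $\ker(L-n^2-z)$ if and only if
\begin{equation}\label{rec}
(D_k+z)c_k=b\,c_{k-S}+a\,c_{k+R},\qquad D_k:=4k(n-k),
\end{equation}
for all $k$. Let $|z|\le2A$. For $k\neq0,n$ we have $|D_k|\ge2n$, so
\begin{equation}\label{den}
|D_k+z|\ge(1-A/n)|D_k|\ge n .
\end{equation}
Since $4n/D_k=1/k+1/(n-k)$, there is also a constant $C_0$ such that
\begin{equation}\label{eps}
A\sum_{k\neq0,n}|D_k+z|^{-1}\le\varepsilon:=C_0\,\frac{\log n}{n}.
\end{equation}

A \emph{walk} is a sequence of integers $\xi=(k_0,\dots,k_N)$, $N\ge1$, whose
steps are $+S$ (\emph{up}) or $-R$ (\emph{down}) and whose inner vertices
$k_1,\dots,k_{N-1}$ differ from $0$ and $n$. If it has $p$ down steps and $q$
up steps, its weight is
$$
h(\xi,z)=a^pb^q\prod_{t=1}^{N-1}(D_{k_t}+z)^{-1}.
$$
Let $H_{j,k}(z)$ be the sum of the weights of all walks from $j$ to $k$, and set
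$$
\alpha=H_{0,0}=H_{n,n},\qquad \beta^+=H_{0,n},\qquad \beta^-=H_{n,0}.
$$
Here $H_{0,0}=H_{n,n}$ because $D_{n-k}=D_k$, so that reflecting a walk by
$k\mapsto n-k$ and reversing its order preserves its weight.

\begin{Lemma}\label{red}
For $|z|\le2A$ the functions $\alpha,\beta^\pm$ are analytic and
$O(n^{1-\ell})$. The map $f\mapsto(c_0,c_n)$ is a bijection from
$\ker(L-n^2-z)$ onto the space of solutions of
\begin{equation}\label{sys}
(z-\alpha(z))c_0=\beta^-(z)c_n,\qquad (z-\alpha(z))c_n=\beta^+(z)c_0,
\end{equation}
and on this kernel $\|f-c_0e_0-c_ne_n\|\le2A(|c_0|+|c_n|)/n$.
\end{Lemma}

\begin{proof}
By \eqref{den}, the walks with $N$ steps and a given starting point have total
absolute weight at most $A^Nn^{1-N}$. So the series converge uniformly, and
$\sum_k|H_{j,k}|\le2A$. A closed walk has $qS=pR$, hence at least $\ell$ steps.
For large $n$, a walk between $0$ and $n$ has at least $\ell$ steps too. This
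gives the first claim.

Given $c_0$ and $c_n$, put $c_k=(c_0H_{0,k}+c_nH_{n,k})/(D_k+z)$ for
$k\neq0,n$. Then $\sum_{k\ne0,n}|c_k|\le2A(|c_0|+|c_n|)/n$. Splitting off the
last step of each walk gives
$$
b\,c_{k-S}+a\,c_{k+R}=c_0H_{0,k}+c_nH_{n,k},\qquad k\in\mathbb Z .
$$
Thus \eqref{rec} holds for $k\ne0,n$, and for $k=0,n$ it becomes \eqref{sys}.
No other bounded sequence with the same $c_0,c_n$ satisfies \eqref{rec} for all
$k\neq0,n$, since the difference $\delta$ of two such sequences has
$\sup|\delta_k|\le(A/n)\sup|\delta_k|$.
\end{proof}

\begin{Criterion}\label{crit}
Suppose that, along an infinite sequence of $n$ of one parity, $L$ has two
distinct eigenvalues in $U_n$, with eigenfunctions $f^\pm$ such that
$\|f^\pm\|\to1$ and $\|f^+-f^-\|\to0$. Then there is no basis of root functions.
\end{Criterion}

\begin{proof}
Let $(\varphi_j)$ be a normalized basis of root functions. Both eigenvalues are
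simple, and the Riesz projection of each annihilates the root functions of all
other eigenvalues. By completeness, $f^+$ and $f^-$ are therefore multiples of
two different elements $\varphi_j$, $\varphi_k$. The coordinate functionals
$\varphi_j^*$ of a normalized basis are uniformly bounded, so
$\|f^+\|=|\varphi_j^*(f^+-f^-)|\to0$, a contradiction.
\end{proof}

The difficulty is to show that $\beta^+$ and $\beta^-$ are nonzero and of very
different sizes. In \cite{DM13} the cases $S\mid n$ and $R=1$, $S\mid n+1$ are
analyzed separately, and so are the two directions in the second case. That
analysis involves binomial counts of walks, sharp estimates of products, an
inductive decoding of walks, and surgery on walks.

In Section~2 all this is replaced by Lemma~\ref{bound}, which compares every
walk with one straight climb. The comparison loses a factor $n$. We can afford
the loss because $z$ is needed only in a disc of radius $n^{3/2-\ell}$. The
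outcome is Theorem~\ref{main}, which contains the result of \cite{DM13}.

Sections~3 and~4 are not needed for that proof. They decide the remaining pairs
$R,S$, including the antiperiodic problem for $ae^{-2ix}+be^{4ix}$, which was
left open in \cite{DMq}.

\section{Potentials with two exponential terms}

1. Let $M$ be the largest integer with $MS<n$, and let
$$
u_j=\prod_{i=1}^{j}D_{iS}^{-1},\qquad u_0=1 .
$$
Thus $u_M>0$ comes from the straight climb $S,2S,\dots,MS$.

\begin{Lemma}\label{bound}
For $|z|\le2A$ and $N>M$, the walks from $0$ to $n$ with $N$ steps satisfy
$$
\sum_\xi|h(\xi,z)|\le Cn\,|b|^Mu_M\,\varepsilon^{N-M-1}.
$$
\end{Lemma}

\begin{proof}
For $j=1,\dots,M$, mark the first step of $\xi$ that ends above $(j-1)S$. It is
an up step, and its endpoint $t_j$ lies in $((j-1)S,\,jS]$. So the $M$ marked
steps are distinct, and none of them is the last step. Since
$n-t_j\ge n-jS>0$,
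$$
\prod_{j=1}^M\frac{D_{jS}}{D_{t_j}}\le\prod_{j=1}^M\frac{jS}{t_j}
\le S\prod_{j=2}^M\frac{j}{j-1}=SM<n .
$$
By \eqref{den}, the marked steps and their endpoints therefore contribute to
$|h(\xi,z)|$ a factor of at most $(1-A/n)^{-M}n|b|^Mu_M\le Cn|b|^Mu_M$.

Now list the unmarked steps in order, recording the type and the endpoint of
each. This list determines $\xi$, because the gaps in it are filled by up steps.
Sum over all possible lists. The last step contributes at most $A$, and by
\eqref{eps} each of the other $N-M-1$ entries contributes at most $\varepsilon$.
\end{proof}

2. Put $\tau=R/S$. We use integers $n$ of the form
\begin{equation}\label{form}
n=mS-pR,\quad\text{where}\quad p=0,\quad\text{or}\quad p=1\ \text{and}\ S\nmid2R.
\end{equation}
The condition $S\nmid2R$ means $s\ge3$. So in both cases
\begin{equation}\label{ell}
\ell\ge3+p\tau .
\end{equation}
A walk from $0$ to $n$ has $p+js$ down steps and $m+jr$ up steps for some integer
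$j\ge0$. Hence the shortest walks have $m+p$ steps, and all others have at least
$\ell$ more. Let $B$ be the sum of $h(\xi,0)$ over the shortest walks. The number
$\nu=m+p-M-1$ equals $p\lceil\tau\rceil$, so it is bounded.

\begin{Lemma}\label{short}
For $n$ as in \eqref{form}, $\ |B|\asymp|b|^Mu_M\,n^{-\nu-p\tau}$.
\end{Lemma}

\begin{proof}
If $p=0$, there is one shortest walk, and $B=b^{M+1}u_M$.

Let $p=1$. For $0\le j\le m$, the shortest walk that goes down after $j$ up steps
has inner vertices $S,\dots,jS$ and $n-(m-j)S,\dots,n-S$. These differ from $0$
and $n$, since $S\nmid n$. The weight of this walk at $z=0$ is $ab^mu_ju_{m-j}$.
Write $(t)_j=t(t+1)\cdots(t+j-1)$. From $D_{iS}=4S^2i(m-\tau-i)$ we get
$$
u_j=\frac{(-\tau)_{m-j}}{(4S^2)^j\,j!\,(-\tau)_m},
$$
and Vandermonde's identity gives
$$
B=ab^mu_m\sum_{j=0}^m\binom mj\frac{(-\tau)_j(-\tau)_{m-j}}{(-\tau)_m}
=ab^mu_m\frac{(-2\tau)_m}{(-\tau)_m}.
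$$
As $2\tau\notin\mathbb Z$, the last fraction is asymptotic to
$m^{-\tau}\Gamma(-\tau)/\Gamma(-2\tau)\neq0$. Finally, $m-M=\nu$ and
$|D_{jS}|\asymp n$ for $M<j\le m$, so $|u_m|\asymp u_Mn^{-\nu}$.
\end{proof}

3. From now on, $\rho=n^{3/2-\ell}$.

\begin{Proposition}\label{asym}
For large $n$ of the form \eqref{form} and $|z|\le\rho$,
\begin{equation}\label{plus}
\beta^+(z)\neq0,\qquad \log|\beta^+(z)|=-\frac2S\,n\log n+O(n).
\end{equation}
For large $n$ divisible by $R$ and $|z|\le\rho$,
\begin{equation}\label{minus}
\beta^-(z)\neq0,\qquad \log|\beta^-(z)|=-\frac2R\,n\log n+O(n).
\end{equation}
\end{Proposition}

\begin{proof}
Let $K=n|b|^Mu_M\varepsilon^\nu$. Summing Lemma~\ref{bound} over $N\ge m+p$, and
then over $N\ge m+p+\ell$, gives
$$
|\beta^+(z)|\le CK\quad(|z|\le2A),\qquad |\beta^+(0)-B|\le CK\varepsilon^\ell .
$$
By the first bound and the Schwarz lemma, $\beta^+(z)-\beta^+(0)=O(K|z|)$. Hence
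$\beta^+(z)-B=O(K\rho)$ for $|z|\le\rho$. By Lemma~\ref{short} and \eqref{ell},
$$
K\rho/|B|\asymp n^{5/2+p\tau-\ell}(\log n)^\nu\le n^{-1/2}(\log n)^\nu\to0 .
$$
Thus $\beta^+(z)=B(1+o(1))$. Now
$u_M^{-1}=(4S^2)^MM!\prod_{i=1}^M(n/S-i)$, and the last product lies between
$(M-1)!/S$ and $M!$. So $\log|B|=-2M\log M+O(n)$, which proves \eqref{plus}.

The reflection $k\mapsto n-k$ turns $\beta^-$ into $\beta^+$ with $(a,R)$ and
$(b,S)$ interchanged. So \eqref{minus} follows from the case $p=0$.
\end{proof}

4. We can now prove the theorem of Djakov and Mityagin. Their case $R=1$,
$S\ge3$ falls under (ii) below if $S$ is odd, and under (iii) if $S$ is even.

\begin{Theorem}\label{main}
The operator $L$ with potential \eqref{pot} has no basis of root functions in
each of the following cases:

(i) the boundary conditions are $Per^+$;

(ii) they are $Per^-$, and $R,S$ are odd;

(iii) they are $Per^-$, $R$ is odd, $S$ is even, and $S\nmid2R$.
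\end{Theorem}

\begin{proof}
Let $j\to\infty$ and take, respectively,
$$
n=2jRS,\qquad n=(2j+1)RS,\qquad n=jRS-R .
$$
Then $n$ has the required parity, and both \eqref{plus} and \eqref{minus} apply.
So $\beta^+\beta^-$ has an analytic square root $g$ without zeros on $|z|\le\rho$.
There $|\alpha|+|g|=O(n^{1-\ell})<\rho$ by Lemma~\ref{red}. By Rouch\'e's
theorem, each of the equations
$$
z=\alpha(z)\pm g(z)
$$
has a root $z^\pm$ in this disc, and $z^+\ne z^-$ because $g\neq0$. At $z=z^\pm$
the system \eqref{sys} is solved by
$$
(c_0,c_n)=(1,\,\pm g/\beta^-)\quad\text{and by}\quad(c_0,c_n)=(\pm g/\beta^+,\,1).
$$
If $R>S$, then $|g/\beta^-|^2=|\beta^+/\beta^-|\to0$ by \eqref{plus} and
\eqref{minus}. The first solution and Lemma~\ref{red} then give eigenfunctions
$f^\pm=e_0+o(1)$ for the eigenvalues $n^2+z^\pm$. If $R<S$, the second solution
gives $f^\pm=e_n+o(1)$ in the same way. Criterion~\ref{crit} completes the proof.
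\end{proof}

\section{Potentials $ae^{-2iRx}+be^{2iSx}$, $S\mid2R$}

1. In this section the boundary conditions are $Per^-$, $R$ is odd, $S$ is even
and $S\mid2R$. So $S=2d$ with $d$ odd. We let $n$ run over the odd multiples of
$R$.

The shortest walks now cancel, since $(-2\tau)_m=0$ for large $m$; for $R=1$ this
was observed in \cite{DM11}. We avoid $\beta^+$ by means of the exponential
substitution that is classical for the Whittaker--Hill equation
\cite{MW,DM05}. Choose $\kappa$ with $S^2\kappa^2=-b$, and put
$\psi=\kappa e^{iSx}$. Let $E$ be the closed span of the functions $e^{ijx}$,
$j=-d,-3d,-5d,\dots$

\begin{Lemma}\label{gauge}
The operator $L$ has linearly independent eigenfunctions
$f^\pm=e^{\pm\psi}y^\pm$, with $y^\pm\in E$, whose eigenvalues lie in $U_n$.
\end{Lemma}

\begin{proof}
For $0\le t\le1$ let $L_t$ have the potential $tae^{-2iRx}+t^2be^{2iSx}$, and put
$T_t=e^{-t\psi}L_te^{t\psi}$. A direct computation gives
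$$
T_te^{ijx}=j^2e^{ijx}+t\kappa S(2j+S)e^{i(j+S)x}+ta\,e^{i(j-2R)x}.
$$
The middle term vanishes for $j=-d$, so $E$ is invariant. On $E$, the operator
$T_t$ is $-d^2/dx^2$ plus $t$ times a first order operator. It therefore has
compact resolvent, depending continuously on $t$. Its eigenvalues are
eigenvalues of $L_t$, so they avoid $\partial U_n$. Their number in $U_n$ is thus
constant, and it equals one at $t=0$. Taking $t=1$ gives $f^+$, and replacing
$\kappa$ by $-\kappa$ gives $f^-$.

The functions $f^\pm$ are entire, since they solve a linear equation with entire
coefficients. Hence $e^{idx}y^\pm$ are holomorphic functions of
$w=e^{iSx}\neq0$, and their Laurent series contain no positive powers. So
$y^-/y^+$ is meromorphic at $w=\infty$. If $f^-=cf^+$, this quotient would equal
$ce^{2\kappa w}$, which is impossible.
\end{proof}

2. It remains to separate the two eigenvalues and to compare the eigenfunctions.

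\begin{Theorem}\label{rest}
If $R$ is odd, $S$ is even and $S\mid2R$, then the operator $L$ with potential
\eqref{pot} has no basis of antiperiodic root functions.
\end{Theorem}

\begin{proof}
Suppose that $f^+$ and $f^-$ have the same eigenvalue $n^2+z$. By
Lemma~\ref{red}, every pair $(c_0,c_n)$ then solves \eqref{sys}. So
$\beta^-(z)=0$ and $|z|=|\alpha(z)|\le\rho$, contrary to \eqref{minus}. Hence the
eigenvalues are distinct.

Normalize $\|f^\pm\|=1$, so that $\|y^\pm\|\le e^{|\kappa|}$. As $y^\pm$ has only
negative frequencies, only the terms with $jS>n$ in
$e^{\pm\psi}=\sum_j(\pm\kappa)^je^{ijSx}/j!$ contribute to the coefficient $c_n$
of $f^\pm$ at $e_n=e^{inx}$. Therefore
$$
|c_n|\le e^{|\kappa|}\sum_{j>n/S}\frac{|\kappa|^j}{j!}\to0 .
$$
By Lemma~\ref{red}, after multiplication by unimodular constants we have
$f^\pm=e_0+o(1)$, and Criterion~\ref{crit} applies.
\end{proof}

\section{Comments}

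1. Three ingredients of Section~2 have their origin in the work of Djakov and
Mityagin.

The idea of selecting one vertex in each interval of length $S$, and of summing
freely over the others, appears in \cite[Sections 2 and 3]{DM13}. There a walk is
coded by a model walk and its remaining \emph{vertices}, and an induction is
needed to recover it. In Lemma~\ref{bound} we record the remaining \emph{steps},
so recovery is immediate. The marking also does not depend on $n$ modulo $S$.

The sum in Lemma~\ref{short} is evaluated for $R=1$ in \cite[Section 3]{DM13}, by
means of a generating function. The splitting into the equations
$z=\alpha\pm\sqrt{\beta^+\beta^-}$ is from \cite[Section 2]{DM11}.

We do not recover the finer asymptotics of $\beta^\pm$ on the whole disc
$|z|\le1$ given in \cite{DM13}. The basis problem does not require them.

\medskip

2. Theorems~\ref{main} and~\ref{rest} lead to a complete answer for $R\neq S$.
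The case $R=S$ is treated in \cite[Section 4]{DM13}.

\begin{Proposition}
The operator $L$ with potential \eqref{pot} has a basis of root functions if and
only if the boundary conditions are $Per^-$ and $R,S$ are both even. In that case
it has a Riesz basis of root functions.
\end{Proposition}

\begin{proof}
The substitution $x\mapsto\pi-x$ preserves the boundary conditions and
interchanges $(a,R)$ and $(b,S)$. So Theorems~\ref{main} and~\ref{rest} exclude a
basis in all the other cases.

Let $R,S$ be even, with boundary conditions $Per^-$. Then $L$ is the orthogonal
sum of its restrictions to the closed spans of the $e^{ijx}$ with $j\equiv1$ and
with $j\equiv-1\pmod4$. On each of them the free operator has the simple
eigenvalues $1,9,25,\dots$ Now apply the following classical theorem
\cite[Chapter V, \S4.5]{Ka}: if a self-adjoint operator with compact resolvent
has simple eigenvalues $\lambda_1<\lambda_2<\cdots$ with
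$\lambda_{k+1}-\lambda_k\to\infty$, then every bounded perturbation of it has a
Riesz basis of root vectors.
\end{proof}

\end{document}
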